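# Limit sets of (anti)holomorphic correspondences: a sharp criterion for conformal measures, and Hausdorff measure in the non-recurrent case

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Known results

Let $F$ be a holomorphic or antiholomorphic correspondence of $\hat{\mathbb C}$ whose curve $\Gamma$ has no horizontal or vertical component. A *branch* of $F^n$ is an (anti)holomorphic map $\varphi$ with $\varphi(z)\in F^n(z)$. Let $\mathrm{Sing}_F$ be the finite set over which $\Gamma$ is not locally a disjoint union of graphs.

The forward limit set of $x$ is $\Lambda_+(x)=\bigcap_n\overline{\bigcup_{k\ge n}F^k(x)}$. The number $\delta_{\rm crit}(x)$ is the critical exponent of the Poincaré series
$$Z_s(x)=\sum_{n\ge0}\ \sum_{\varphi\text{ a branch of }F^n}|\varphi'(x)|^s .$$

The main theorem of Hemmingsson, Li and Li [HLL, Theorem 3] assumes that $F$ is relatively hyperbolic on a minimal limit set $\Lambda_+(x)$, and that
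$$\max_{\omega\text{ parabolic}}\frac{p(\omega)}{p(\omega)+1}<\delta_{\rm crit}(x)<\infty .\tag{1}$$
Here $p(\omega)$ is the number of attracting petals of a holomorphic iterate at $\omega$. The conclusion is that a non-atomic conformal measure exists and $\dim_H\Lambda_+(x)\le\delta_{\rm crit}(x)<2$.

They deduce the existence of a non-atomic $\delta$-conformal measure with $1\le\dim_H\le\delta<2$ in two families. The first consists of the Bullett–Penrose correspondences with hyperbolic parameter. The second consists of the LLMM correspondences of their class $\mathcal M$ that have an attracting cycle. Freiberger [Fr] had earlier stated that exponent and dimension agree for geometrically finite quadratic matings. In [HLL] a gap in that proof is pointed out, namely a possible atom at the parabolic point.

For rational maps more is known.

- For parabolic maps, the Hausdorff dimension, box dimension and Poincaré exponent agree and exceed $p/(p+1)$ [ADU, DU, McM].
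- Urbański [U] studied Hausdorff measure for maps with non-recurrent critical points.
- Gao and Xu [GX] recently showed that a connected Julia set of dimension one is a circle or a circular arc.

These results do not transfer to correspondences. The conjugacies in a mating need not preserve dimension, and branches of $F$ may have critical points on the limit set.

### 1.2 Setting

We always assume the following.

**(A)** $\Lambda$ is an infinite compact set with empty interior and $F(\Lambda)=\Lambda$. No nonempty proper closed subset is forward invariant. Each $w\in\Lambda$ lies in $F(z)$ for exactly one $z=g(w)\in\Lambda$.

**(B)** $P\subset\Lambda$ is finite and $g(P)\subset P$. For each periodic $w\in P$, the germ of $\Gamma$ at $(g(w),w)$ is the graph of an (anti)conformal map, and the cycle of $w$ is repelling or parabolic for $g$.

We also assume one of the next two conditions.

**(GF) Geometric finiteness.** $\mathrm{Sing}_F\cap\Lambda\subset P$. Each $y\in\Lambda\setminus P$ is the centre of a disc $U$ on which all branches of all $F^n$ are defined and univalent. These branches map $U\setminus\Lambda$ outside $\Lambda$, and the diameters of their images tend to $0$ as $n\to\infty$.

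**(NR) Non-recurrence.** There is an open set $O\supset\Lambda\setminus P$, omitting three points, with $F(O)\subset O$. Each $w\in F(O\cup\Lambda)$ lies in $F(z)$ for only one $z\in O\cup\Lambda$. Thus $g$ extends to a proper (anti)holomorphic map $F(O)\to O$. Moreover:

1. no critical point of $g$ in $\Lambda$ is recurrent;
2. no $g$-orbit outside $\Lambda$ accumulates at a point of $\Lambda\setminus P$;
3. each nonempty open subset of $\Lambda$ is mapped onto $\Lambda$ by an iterate of $g$.

Unlike the hypotheses of [HLL], both conditions allow $F$ to branch on $\Lambda$.

Put $h=\dim_H\Lambda$. In a small sector at a parabolic point $\omega\in P$, each branch $\psi$ of $F^n$, $n\ge0$, has a Puiseux expansion $\psi(\omega)+c(\zeta-\omega)^\gamma+\cdots$ with $c\neq0$, up to complex conjugation. Under (GF), define
$$\theta=\max_{\omega,\psi}\frac{p(\omega)}{p(\omega)+\gamma},$$
with $\theta=0$ if there is no parabolic point. Only finitely many $\gamma$ occur. Indeed, exponents multiply along a path, and only steps from $P$ to a non-periodic point can have exponent different from $1$. A path has at most $\#P$ such steps.

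### 1.3 New results

**Theorem A.** *Assume (GF). Then $\delta=\delta_{\rm crit}(y)$ does not depend on $y\in\Lambda\setminus P$, and the following hold.*

1. *The box dimension exists, and $\delta=\dim_B\Lambda=\max\{h,\theta\}<2$.*
2. *A non-atomic conformal measure exists if and only if $\delta>\theta$, equivalently $h>\theta$. It is then unique and has exponent $h$.*
3. *We have $h>\theta$ if $\theta=0$, or if $\theta$ is attained by a branch with $\psi(\omega)\notin P$.*
4. *Let $F$ be relatively hyperbolic on an infinite minimal set $\Lambda=\Lambda_+(x)$ in the sense of [HLL]. Then (A), (B) and (GF) hold, with $P$ the set of parabolic points and $\theta=\max p(\omega)/(p(\omega)+1)$. Moreover $\delta_{\rm crit}(x)=\delta$ whenever $0<\delta_{\rm crit}(x)<\infty$.*

So under (1), the inequality of [HLL] is an equality and their measure is unique. For $x\in\Lambda\setminus P$, condition (1) is necessary as well as sufficient. In contrast with rational maps, it can fail.

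**Theorem B.** *For small real $\kappa\ne0$, the correspondence*
$$\bigl((1+z)w-z\bigr)\bigl(w-1+z^2/20\bigr)=\kappa z^4$$
*is irreducible and relatively hyperbolic on the minimal set $\Lambda=\Lambda_+(1)$. It satisfies*
$$\dim_H\Lambda<\tfrac12=\dim_B\Lambda=\delta_{\rm crit}(1),$$
*and $\Lambda$ carries no non-atomic conformal measure.*

**Theorem C.** *Assume (GF) or (NR).*

1. *We have $h<2$. There is at most one non-atomic conformal probability measure, even if the exponent is not prescribed.*
2. *If $h>1$ or $\Lambda$ is connected, then $0<\mathcal H^h(\Lambda)<\infty$, and normalized $\mathcal H^h|_\Lambda$ is that measure.*
3. *If $\Lambda$ is connected, then $h>1$ unless some open subset of $\Lambda$ is a real-analytic arc.*

**Theorem D.** *In each case below, $0<\mathcal H^h(\Lambda)<\infty$, and normalized Hausdorff measure is the only non-atomic conformal measure.*

1. *Let $F_a$ be a Bullett–Penrose correspondence with $a$ in the modular Mandelbrot set, and let $\Lambda=\partial\Lambda_{a,+}$. Suppose that the critical point of the two-to-one branch of $F_a^{-1}$ is interior to $\Lambda_{a,+}$ or is non-recurrent. Then $1<h<2$, except for $a=4$, where $\Lambda$ is a segment.*
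2. *Let $F$ be the LLMM correspondence of a map $f$ satisfying conditions (1) and (2) of [HLL, Definition 3.2], and let $\Lambda=\Lambda_+$. Suppose that no critical point of $f$ in $\Lambda\setminus\partial\mathbb D$ is recurrent under $g$. Then $1\le h<2$. This covers every $f\in\mathcal M$, with or without an attracting cycle. If $f\in\mathcal M$ has a critical point on $\partial\mathbb D$, then $h>1$.*

*If the critical orbits in $\Lambda$ are finite, then also $h=\dim_B\Lambda=\delta$.*

Recurrent critical points on $\Lambda$ are not treated.

The proofs adapt several known ideas: the Patterson–Sullivan construction, inducing [ADU, MU], the role of preparabolic points [McM], the proof of Mañé's theorem by Shishikura and Tan [ST], the implicit methods of McLaughlin and Falconer [Fa1], and Bowen's rigidity argument for rectifiable limit sets.

## 2. Preliminaries

After a Möbius change of coordinate, $\Lambda\subset\mathbb C$, and we use the Euclidean metric. This multiplies conformal and Hausdorff measures by the corresponding positive continuous densities, and affects no statement. For a disc $B$, the disc $cB$ has the same centre and $c$ times the radius.

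**Orbits.** The map $g$ has closed graph, so it is continuous. Since $F(z)$ depends continuously on $z$, closures of forward orbits are forward invariant. Hence every forward $F$-orbit in $\Lambda$ is dense.

An isolated point $z$ would lie in every forward orbit, giving $\Lambda=\{g^nz:n\ge0\}$. Then $z$ would be periodic and $\Lambda$ finite. So $\Lambda$ is perfect, and $\bigcup_{n\ge m}F^n(y)$ is dense for all $y\in\Lambda$ and all $m$. The set
$$X=\Lambda\setminus\bigcup_{n\ge0} g^{-n}(P)$$
is completely invariant and dense, and its complement in $\Lambda$ is countable.

Call $y\in\Lambda\setminus P$ *generic* if it is not on the $g$-orbit of a singular point of $F$ or of a critical point of a branch of $F$. All but countably many points are generic. At a generic point, every branch of every $F^n$ is locally univalent.

**Conformal measures.** A non-atomic measure $\nu$ on $\Lambda$ is *$t$-conformal* if
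$$\nu(\varphi(E))=\int_E|\varphi'|^t\,d\nu\tag{2}$$
for every univalent branch $\varphi$ of an iterate and every Borel $E\subset\Lambda$ in its domain. It suffices to check (2) for branches of $F$ near points outside a finite set.

For non-atomic measures this agrees with the definition in [HLL]. That definition requires (2) for connected sets $A$ on which $\varphi$ is injective and $\varphi(A\setminus\Lambda)\cap\Lambda=\emptyset$. Our condition implies theirs after discarding finitely many points. Conversely, near a nonsingular, noncritical point, continuity of $g$ shows that $\varphi(\zeta)\in\Lambda$ implies $\zeta\in\Lambda$. So their condition gives (2) for all small rectangles, and hence for all Borel sets.

A nonzero non-atomic conformal measure has full support, because its support contains a generic point and hence that point's forward orbit.

**Periodic points of $P$.** Fix an even integer $q$ such that, for each periodic $\omega\in P$, there is a branch $T_\omega$ of $F^q$ fixing $\omega$ with $0<|T_\omega'(\omega)|<1$ or $T_\omega'(\omega)=1$. On $\Lambda$ near $\omega$ we have $g^q=T_\omega^{-1}$.

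**Lemma 1.** *If $T_\omega'(\omega)=1$, then $T_\omega\ne\mathrm{id}$. Near $\omega$, the set $\Lambda\setminus\{\omega\}$ lies in attracting petals of $T_\omega$ and is tangent to its attracting directions.*

*Proof.* Points whose $g$-orbit lands on $\omega$ are dense in the perfect set $\Lambda$. This excludes $T_\omega=\mathrm{id}$. It also shows that $\Lambda$ misses the small attracting petals of $T_\omega^{-1}$, which are open and contain no such points. The flower theorem [Mi, §10] gives the rest. ∎

## 3. Excursions and pull-backs

Choose $\rho>0$ so small that the following hold.

- An orbit segment in $B(P,\rho)$ shadows an orbit segment in $P$.
- The local descriptions above hold on $B(\omega,2\rho)$ for each periodic $\omega\in P$.
- No point of $\Lambda\setminus\{\omega\}$ stays in $B(\omega,\rho)$ under all iterates of $g^q$.

Put $K=\Lambda\setminus B(P,\rho)$, and call $n\ge0$ a *good time* for $z$ if $g^nz\in K$. Each $z\in X$ has infinitely many good times. Let $\tau(z)$ be the least positive one, and put $G(z)=g^{\tau(z)}(z)$.

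Cover $K$ by finitely many discs $B_i=B(y_i,r_0)$, where $y_i\in K$ and $r_0$ is sufficiently small. For a univalent map $\varphi$ on $4B_i$, write
$$w_\varphi=\varphi(y_i),\qquad a_\varphi=|\varphi'(y_i)|.$$
By Koebe's theorem, $|\varphi(x)-\varphi(x')|\asymp a_\varphi|x-x'|$ on $2B_i$.

**Lemma 2.** *There are an integer $\tau_0$ and a family $\mathcal E$ of univalent branches on the discs $4B_i$ with the following properties.*

*If $z\in X$, $\tau(z)=n>\tau_0$ and $g^nz\in B_i$, then some $\varphi\in\mathcal E$ is a branch of $F^n$ on $4B_i$ with $\varphi\circ g^n=\mathrm{id}$ on $\Lambda$ near $z$.*

*The family $\mathcal E$ is a finite union of sequences $(\varphi_k)$. With $w_k=w_{\varphi_k}$ and $a_k=a_{\varphi_k}$, each sequence satisfies either $a_k\asymp\lambda^k$ and $|w_k-w_\infty|\lesssim\lambda^k$ for some $\lambda<1$, or*
$$a_k\asymp k^{-1-\beta},\qquad w_k-w_{k+1}\sim c\,k^{-1-\beta},\quad c\ne0.\tag{3}$$
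*Here $\beta=\gamma/p(\omega)$, where $\gamma$ is a Puiseux exponent at a parabolic point $\omega\in P$.*

*Proof.* For large $n=\tau(z)$, write $n-1=j+kq$ with $\#P\le j<\#P+q$. The points $g^jz,g^{j+q}z,\dots,g^{n-1}z$ lie in $B(\omega,\rho)$ for a single periodic $\omega\in P$. Let $T=T_\omega$, and let $\chi$ be the conformal branch of $F$ taking $g(\omega)$ to $\omega$. Then $g^jz=T^k\chi(g^nz)$.

The point $g^{n-1}z$ lies in $\overline{B(\omega,\rho)}\cap g^{-1}(K)$. This is a compact subset of the petals of $T$, or of its punctured linearization domain. So all the maps $T^k\chi$ are univalent and omit $\omega$ on a disc about $y_i$ whose radius is independent of $r_0$. Put $x_k=T^k\chi(y_i)$, so that $x_k\to\omega$. Koebe's theorem gives
$$T^k\chi(4B_i)\subset B(x_k,\,Cr_0|x_k-\omega|).$$

For small $r_0$ and large $k$, the Puiseux branches $\psi$ of $F^j$ at $\omega$ are univalent on this last disc, and they take distinct values at each of its points. One of them sends $g^jz$ to $z$. Then $\varphi=\psi T^k\chi$ inverts $g^n$ near $z$. Let $\mathcal E$ consist of all these maps with $k$ large. There are finitely many choices of $(i,\omega,j,\psi)$.

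Now $|\psi'(\zeta)|\asymp|\zeta-\omega|^{\gamma-1}$. If $\omega$ attracts under $T$, linearization gives the geometric estimates. In the parabolic case the standard asymptotics are
$$x_k-\omega\sim vk^{-1/p},\qquad x_k-x_{k+1}\sim\tfrac vp\,k^{-1-1/p},\qquad|(T^k)'(x_0)|\asymp k^{-1-1/p}$$
for some $v\ne0$. Fixing $\psi$ on a sector about the direction $v$ gives (3). ∎

Let $\theta_0<1$ be the largest value of $1/(1+\beta)$ among these sequences, or $0$ if all are geometric. Let $\mathcal N(E,r)$ be the least number of discs of radius $r$ covering $E$. For $s>\theta_0$ we have
$$\sum_{\varphi\in\mathcal E}a_\varphi^s<\infty,\qquad\mathcal N(\{w_\varphi:\varphi\in\mathcal E\},r)\lesssim r^{-s}\quad(r\le1).\tag{4}$$
Also, for all $w$ and $r$,
$$\sum\{a_\varphi:\ \varphi\in\mathcal E,\ |w_\varphi-w|\le r,\ a_\varphi\le r\}\lesssim r.\tag{5}$$

These bounds are clear for geometric sequences. For (3), the points with $k\ge m=r^{-1/(1+\beta)}$ lie on a path of length $\lesssim mr$, which gives the covering bound. For large $k$ we have $\mathrm{Re}((w_k-w_{k+1})/c)\gtrsim a_k$, and telescoping gives (5).

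Call $z\in\Lambda$ *$r$-conical* if, for infinitely many $n$, there is a univalent branch of $F^n$ on $B(g^nz,r)$ that sends $g^nz$ to $z$ and sends points outside $\Lambda$ outside $\Lambda$, with image diameters tending to $0$.

**Lemma 3.** *Assume (GF) or (NR).*

*(a) There is $N$ such that each compact $K'\subset\Lambda\setminus P$ admits $r_1>0$ with the following property. Whenever $g^nz\in K'$, the map $g^n$ extends to a proper map of degree at most $N$ from a simply connected domain $W_n(z)\ni z$ onto $B(g^nz,r_1)$. The preimage of $\Lambda$ is $\Lambda\cap W_n(z)$, and $\sup_z\operatorname{diam}W_n(z)\to0$ as $n\to\infty$.*

*(b) All but countably many points of $\Lambda$ are $r$-conical for some $r$.*

*(c) If (NR) holds and the critical orbits in $\Lambda$ are finite, then (B) and (GF) hold after adding these orbits to $P$.*

*Proof.* Under (GF), parts (a) and (b) are immediate, with $N=1$. Assume (NR), and use spherical diameters in this proof. A *pull-back* of $B$ of order $n$ is a component of $F^n(B)$.

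(a) Let $g$ have degree $d$ and $m$ critical points, and put $N=d^{m+1}$. Choose $\varepsilon_0>0$ smaller than the distance between any two distinct critical values, and smaller than $\operatorname{dist}(c,g^nc)$ for all critical $c\in\Lambda$ and $n\ge1$. Fix $y\in\Lambda\setminus P$. Let $U_0\subset O$ be a disc about $y$ of diameter less than $\varepsilon_0$ that does not contain $\Lambda$ and misses the critical orbits outside $\Lambda$.

*Step 1.* Let $W$ be a pull-back of order $n$ of a disc in $U_0$, and suppose $g(W),\dots,g^n(W)$ have diameter less than $\varepsilon_0$. Each of these sets contains at most one critical value, so $W$ is simply connected. Each critical point lies in at most one of them, so the degree of $g^n$ on $W$ is at most $N$.

*Step 2.* Let $\tilde W_j$ be simply connected pull-backs of discs $2\Delta_j$, of degree at most $N$. Let $W_j\subset\tilde W_j$ be pull-backs of $\Delta_j$ of diameter at least $\varepsilon$, and let $z_j\in W_j$. We claim that, along a subsequence, the $\tilde W_j$ contain a fixed disc centred at $\lim z_j$.

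Take Riemann maps $\sigma_j:\mathbb D\to\tilde W_j$ with $\sigma_j(0)=z_j$. In this coordinate the iterate of $g$ is a Blaschke product of degree at most $N$, up to normalization. Hence $\sigma_j^{-1}(W_j)\subset\{|\zeta|\le t\}$ for some $t=t(N)<1$. By Montel's theorem a subsequence of $(\sigma_j)$ converges, and the limit is nonconstant. The claim follows.

*Step 3.* Given $\varepsilon$, we can shrink $U_0$ so that every pair $W\subset\tilde W$ as in Step 2 with $2\Delta\subset U_0$ satisfies $\operatorname{diam}W<\varepsilon$. Otherwise Step 2 gives a disc on which some iterates $g^{n_j}$ converge to $y$. This is impossible for bounded $n_j$. For unbounded $n_j$ it contradicts (NR)(2), since $\Lambda$ has empty interior.

*Step 4.* Any disc $B$ is covered by $M$ discs $B'$ with $4B'\subset2B$, where $M$ is an absolute constant. Apply Step 3 with $\varepsilon<\varepsilon_0/(MN)$. We show by induction on the order that all pull-backs of discs $B$ with $2B\subset U_0$ have diameter less than $\varepsilon_0$.

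Assume this for orders below $n$. By Step 1, the pull-backs of order $n$ of $B$ and of each $2B'$ are simply connected and have degree at most $N$. By Step 3, those of each $B'$ have diameter less than $\varepsilon$. Since $B\cap B'$ is connected, a pull-back of $B$ is covered by at most $MN$ of these. This completes the induction.

Finally, let $B$ be centred at $y$ with $4B\subset U_0$. Suppose its pull-backs do not shrink as the order grows. Step 2, with $z_j$ preimages of $y$, gives an open subset of $\Lambda$ that arbitrarily high iterates map into $U_0$. This contradicts (NR)(3). Compactness now gives (a). Using continuity of $F$ for low orders, we also see that all pull-backs of a small disc about $y$ are uniformly small.

(b) Let $z\in X$ have no critical point on its orbit. Let $\mathrm{Cr}$ be the set of critical points at which its orbit accumulates. By non-recurrence, the relation $c'\in\overline{\{g^nc:n\ge1\}}$ is a strict partial order on $\mathrm{Cr}$.

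If $\mathrm{Cr}\not\subset P$, we can therefore choose $y\in\mathrm{Cr}\setminus P$ outside $\overline{\{g^nc:n\ge1\}}$ for every $c\in\mathrm{Cr}$. If $\mathrm{Cr}\subset P$, any accumulation point $y\in K$ of the orbit lies outside these sets.

Pull a small disc about $y$ back along the orbit of $z$. The pull-backs miss $\mathrm{Cr}$ by the choice of $y$. They miss the other critical points because they are small. So they are univalent, and $z$ is conical.

(c) A small disc about a point outside the enlarged set $P$ misses all critical orbits, so (a) gives (GF). Let $y$ be a newly added periodic point. Its cycle contains no critical point. The pull-backs along this cycle of a small disc about $y$ can branch only over $y$, so they are univalent. They shrink, so $y$ is repelling by Schwarz's lemma. ∎

Apply (a) to $K$, taking $r_1$ so small that all $W_n(z)$ are bounded, and take $r_0\le r_1/8$. For a good time $n$ of $z$, put
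$$\ell_n(z)=\operatorname{dist}(z,\partial W_n(z)),\qquad f_{z,n}(\zeta)=g^n(z+\ell_n(z)\zeta)\quad(\zeta\in\mathbb D).$$
Then $\ell_n\to0$ uniformly, and $\inf_z\ell_n(z)>0$ for each fixed $n$. Moreover:

**(R)** *The maps $f_{z,n}$ are uniformly bounded and have no constant limit function.*

Indeed, up to normalization, $f_{z,n}=b\circ u$. Here $b$ is a Blaschke product of degree at most $N$ with $b(0)=0$. The map $u$ is a univalent self-map of $\mathbb D$ with $u(0)=0$, and $|u'(0)|\ge1/4$ by Koebe's theorem. Neither factor can converge to a constant.

## 4. Proof of Theorem C

### Uniqueness

Let $\nu_1,\nu_2$ be non-atomic conformal probability measures with exponents $t_1\le t_2$. At an $r$-conical point $z$, Koebe's theorem and full support give arbitrarily small radii $\varrho$ with $\nu_i(B(z,\varrho))\asymp\varrho^{t_i}$ for both $i$. The constants depend only on $r$ and the measures.

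By the Besicovitch covering theorem, every set $E$ of $r$-conical points satisfies, in outer measure,
$$\nu_2(E)\lesssim\varepsilon^{t_2-t_1}\nu_1(E)\quad\text{for all }\varepsilon>0.$$
By Lemma 3(b), $t_1=t_2$ and $\nu_2\ll\nu_1$. So any two nonzero non-atomic conformal measures are equivalent. The measures $(\nu_1-\nu_2)^\pm$ satisfy (2), have equal mass and are mutually singular. Hence they vanish.

### Finiteness when $h\ge1$

Fix a generic point $y_*$. We claim there is a disc $B_*$ centred at $y_*$ with the following property. For every $z$ and every good time $n$ of $z$, there is a univalent map
$$\varphi:2B_*\to B(z,\ell_n(z))$$
with $\varphi(\Lambda\cap2B_*)\subset\Lambda$ and $|\varphi'(y_*)|\gtrsim\ell_n(z)$.

Let $f$ belong to the compact closure of the family in (R). Then $f$ is nonconstant and $f(0)\in\Lambda$. So there are $\zeta$ with $f'(\zeta)\ne0$ and a locally univalent branch $\chi$ with $\chi(y_*)=f(\zeta)$. For $f_{z,n}$ near $f$, the map $z+\ell_n(z)\,f_{z,n}^{-1}\circ\chi$ has the required properties on a fixed disc. Compactness proves the claim.

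Take finitely many disjoint small discs $B(z_k,\ell_{n_k}(z_k))\subset B_*$. The corresponding maps are contractions of $\overline{B_*}$ with disjoint images and lower Lipschitz constants $b_k\gtrsim\ell_{n_k}(z_k)$. Their attractor lies in $\Lambda$. Its dimension is at least the root of $\sum b_k^s=1$ [Fa2, Proposition 9.7]. Hence $\sum\ell_{n_k}(z_k)^h\lesssim1$. The $5r$-covering lemma gives $\mathcal H^h(X\cap B_*)<\infty$, and so $\mathcal H^h(\Lambda\cap B_*)<\infty$.

Each $y\in\Lambda\setminus P$ has an iterated $g$-preimage in $B_*$. By Lemma 3(a), a neighbourhood of $y$ in $\Lambda$ is a Lipschitz image of part of $\Lambda\cap B_*$. So $\mathcal H^h$ is finite on compact subsets of $\Lambda\setminus P$, and in particular on $\{\tau\le\tau_0\}$.

The rest of $X$ is covered by the sets $\varphi(\Lambda\cap B_i)$ with $\varphi\in\mathcal E$. Their total measure is $\lesssim\sum a_\varphi^h$, which is finite by (4).

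### Positivity

If $\Lambda$ is connected and $h=1$, then $\mathcal H^1(\Lambda)\ge\operatorname{diam}\Lambda>0$. For $h>1$ we use the Hausdorff content $\mathcal H^s_\infty$.

**Lemma 4.** *Let $B$ be a closed disc of radius $r$. Let $f:4B\to\mathbb C$ be (anti)holomorphic and at most $N$-to-one, and put $r'=\operatorname{diam}f(B)$. Then $\operatorname{diam}f(2B)\le C_Nr'$. For each $\varepsilon>0$ there is $\varepsilon'=\varepsilon'(\varepsilon,N)>0$ such that, for $s\in[1,2]$ and $A\subset B$,*
$$\mathcal H^s_\infty(f(A))\le\varepsilon'r'^s\ \Longrightarrow\ \mathcal H^s_\infty(A)\le\varepsilon r^s.$$

*Proof.* Normalize so that $B=\overline{\mathbb D}$, $f(0)=0$ and $r'=1$. Cartwright's theorem [Ha, Chapter 2] bounds an $N$-valent function on compact sets in terms of its Taylor coefficients of order at most $N$. So the normalized maps form a normal family with no constant limits. This gives the first claim.

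Let $f$ be a limit map. Cover its critical points in $B$ by discs of total diameter less than $\varepsilon/2$. Cover the rest of $B$ by finitely many discs on which all nearby maps are uniformly bi-Lipschitz. By compactness, for $\varepsilon<1$ the whole family satisfies
$$\mathcal H^s_\infty(A)\le\varepsilon/2+C_\varepsilon\,\mathcal H^s_\infty(f(A)).\qquad∎$$

Suppose $h>1$ and $\mathcal H^h(\Lambda)=0$. Using finite covers, for each $\varepsilon>0$ we find $s\in(1,h)$ with $\mathcal H^s_\infty(\Lambda)<\varepsilon$. The constants below do not depend on $s$ or $\varepsilon$.

Let $B$ be a closed disc of radius $r$. Let $n$ be the largest integer that is a good time for some $z\in B\cap X$ with $\ell_n(z)>5r$. If there is none, put $n=0$. Then $g^n$ is defined and at most $N$-to-one on $4B$. Put $r'=\operatorname{diam}g^n(B)$. We claim that
$$\mathcal H^s_\infty(g^n(B\cap X))\lesssim\varepsilon\,r'^s.\tag{6}$$

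Take $z\in B\cap X$, and put $z'=g^nz$ and $n'=n+\tau(z')$. By maximality of $n$, we have $\ell_{n'}(z)\le5r$. For a small fixed $c>0$, the disc $\Delta=B(z,c\,\ell_{n'}(z))$ lies in $2B$ and satisfies $g^{n'}(\Delta)\subset B(g^{n'}z,r_0)$. By (R) and Lemma 4,
$$\operatorname{diam}g^{n'}(\Delta)\gtrsim1,\qquad\operatorname{diam}g^n(\Delta)\lesssim r'.\tag{7}$$

Suppose $\tau(z')\le\tau_0$ for some such $z$. Then $g^{\tau(z')}$ is uniformly Lipschitz on a disc of definite size about $z'$. So (7) forces $r'\gtrsim1$, and (6) is immediate.

Otherwise Lemma 2 gives, for each $z$, a branch $\varphi\in\mathcal E$ with $\varphi\circ g^{n'}=g^n$ on $\Lambda$ near $z$. By the identity theorem this holds on all of $\Delta$, so (7) gives $a_\varphi\lesssim r'$. Thus $g^n(B\cap X)$ is covered by sets $\varphi(\Lambda\cap B_i)$ with $a_\varphi\lesssim r'$, whose points $w_\varphi$ lie in a single disc of radius $\lesssim r'$. By (5), their total content is
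$$\lesssim\varepsilon\sum a_\varphi^s\lesssim\varepsilon\,r'^{\,s-1}\sum a_\varphi\lesssim\varepsilon\,r'^s.$$
This proves (6).

For small $\varepsilon$, Lemma 4 now gives $\mathcal H^s_\infty(\Lambda\cap B)\le r^s/2$ for every $B$. Every set of diameter $r$ lies in a closed disc of radius $r$. Summing over an arbitrary cover of $\Lambda$ gives $\mathcal H^s_\infty(\Lambda)\le\frac12\mathcal H^s_\infty(\Lambda)$. So $\mathcal H^s_\infty(\Lambda)=0$, which contradicts $s<h$.

Hausdorff measure satisfies (2) by change of variables. This proves part 2.

### The bound $h<2$

Let $z\in X$. Along a sequence of good times, $f_{z,n}$ converges to a nonconstant map. That map sends some closed disc outside $\Lambda$. So $z$ is not a Lebesgue density point of $\Lambda$, and $\Lambda$ has zero area. If $h=2$, this contradicts part 2. This completes part 1.

### The case $h=1$

Let $\Lambda$ be connected with $h=1$. It is a continuum of finite length. For such a set, at $\mathcal H^1$-almost every $z$, the rescalings $(\Lambda-z)/r$ converge locally in the Hausdorff sense to a line $L$ as $r\to0$. This follows from rectifiability [Fa3, Chapter 3] and the bound $\mathcal H^1(\Lambda\cap B(w,r))\ge r$ for $w\in\Lambda$ and small $r$.

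Choose such a point $z$ that is conical, with branches $\varphi_j$ on discs centred at $x_j=g^{n_j}z$. Along a subsequence, $x_j\to y$, and $(\varphi_j-z)/|\varphi_j'(x_j)|$ converges near $y$ to a univalent map $\psi$. Each $\varphi_j$ preserves $\Lambda$ and its complement. Hence $\Lambda=\psi^{-1}(L)$ near $y$, which proves part 3. ∎

## 5. Proof of Theorem A

Assume (GF), so that $\theta_0\le\theta$. Put $L_n(z)=|(g^n)'(z)|^{-1}$. For $y\in\Lambda\setminus P$, the branches of $F^n$ at $y$ correspond bijectively to the points of $g^{-n}(y)$. Thus
$$Z_s(y)=\sum_{n\ge0}\sum_{g^nz=y}L_n(z)^s.$$
By Koebe's theorem and the density of orbits, convergence does not depend on $y$.

Let $\mathcal B$ be the family of all branches of all $F^n$ on the discs $4B_i$. Then $\sum_{\mathcal B}a_\varphi^s$ converges exactly when $Z_s(y)$ does. Add to $\mathcal E$ the finitely many branches of order at most $\tau_0$. Now every $z\in X$ equals $\varphi(Gz)$ for some $\varphi\in\mathcal E$ of order $\tau(z)$, and (4) still holds. Put
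$$E(r)=\{z\in X:L_{\tau(z)}(z)\le r\}.$$

### Step 1: lower bounds and necessity

We use the following observation. Suppose branches $\varphi_k$ map a disc $B\ni y$ univalently into itself, with disjoint images. If $\sum_k\inf_B|\varphi_k'|^s>1$, then $Z_s(y)=\infty$, as one sees by summing over compositions of length $m$ and letting $m\to\infty$.

Density and shrinking provide two such branches, so $\delta>0$. Suitable powers of them have equal order, so $F$ has degree at least two.

Suppose $\theta>0$, and let it be attained by $(\omega,\psi)$. Choose $y\in\Lambda\setminus P$ near $\omega$. By Lemma 1 and the computation in Lemma 2, the branches $\varphi_k=\psi T_\omega^k$ satisfy (3) at $y$, with $1+\beta=1/\theta$. This has four consequences.

- We have $Z_\theta(y)=\infty$, so $\delta\ge\theta$.
- For large $k\ne l$ we have $|w_k-w_l|\gtrsim\max(a_k,a_l)$. Hence $\underline{\dim}_B\Lambda\ge\theta$.
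- For a small disc $B$ about $y$, the sets $\varphi_k(B)$ with $k$ large are disjoint. So a non-atomic $t$-conformal measure forces $\sum a_k^t<\infty$, that is, $t>\theta$.
- If $\psi(\omega)\notin P$, compose the $\varphi_k$ with a fixed branch taking a neighbourhood of $\psi(\omega)$ into $B$. The observation then applies for $s$ slightly larger than $\theta$, so $\delta>\theta$.

Every point of $X$ lies in infinitely many sets $\varphi(\Lambda\cap B_i)$ with $\varphi\in\mathcal B$. By Borel–Cantelli, a non-atomic $t$-conformal measure forces $Z_t=\infty$, so $t\le\delta$. Hence such a measure can exist only if $\delta>\theta$.

### Step 2: $\delta$ is finite, and $Z_\delta=\infty$ if $\delta>\theta$

For $y\in K\cap X$, put
$$A_m(s,y)=\sum_{G^mz=y}|(G^m)'(z)|^{-s},\qquad\alpha_m(s)=\sup_{y\in K\cap X}A_m(s,y).$$
Then $Z_s(y)=\sum_{m\ge0}A_m(s,y)$. The sequence $\alpha_m(s)$ is submultiplicative, and by (4) it is finite for $s>\theta$. So if $s>\theta$ and some $\alpha_m(s)<1$, then $Z_s$ converges.

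For large $m$ we have $|(G^m)'|\ge2$ on $X$. Hence $\alpha_m(s)\le2^{1-s}\alpha_m(1)<1$ for large $s$, and $\delta<\infty$.

Suppose $\delta>\theta$ and $Z_\delta<\infty$. Then $\alpha_m(\delta)$ is at most a constant times a tail of $\sum_{\mathcal B}a_\varphi^\delta$. So $\alpha_m(\delta)<1$ for some $m$. Fix $s_0\in(\theta,\delta)$. For small $u>0$, Hölder's inequality gives
$$\alpha_m((1-u)\delta+us_0)\le\alpha_m(\delta)^{1-u}\alpha_m(s_0)^u<1.$$
This contradicts the definition of $\delta$.

### Step 3: $\overline{\dim}_B\Lambda\le\delta$

Fix $s>\delta$. Each point of $E(r)$ is within distance $Cr$ of some $w_\varphi$ with $\varphi\in\mathcal E$. By (4), $\mathcal N(E(r),r)\lesssim r^{-s}$ for bounded $r$.

For $z\in X\setminus E(r)$, consider the last good time $n$ with $L_n(z)>r$. Then $g^nz\in E(r/L_n(z))$. Hence
$$X\subset E(r)\cup\bigcup_{\varphi\in\mathcal B,\ a_\varphi\gtrsim r}\varphi\bigl(B_i\cap E(Cr/a_\varphi)\bigr).$$
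So $\mathcal N(X,r)\lesssim r^{-s}(1+\sum_{\mathcal B}a_\varphi^s)$. Since $X$ is dense, the claim follows.

### Step 4: existence when $\delta>\theta$

Fix $y\in K\cap X$. For $s>\delta$, let $\mu_s$ be the probability measure that puts mass $L_n(z)^s/Z_s(y)$ at $z$ for each pair $(n,z)$ with $g^nz=y$. Let $\mu$ be a weak limit as $s\downarrow\delta$. By Step 2, $Z_s(y)\to\infty$.

Let $\varphi$ be a branch of $F$ on a disc $U$ from (GF). For $f\in C_c(\varphi(U))$,
$$\int f\,d\mu_s=\int_U(f\circ\varphi)\,|\varphi'|^s\,d\mu_s+\frac{f(y)}{Z_s(y)}.$$
So $\mu$ satisfies (2) for these branches, with $t=\delta$.

Factoring each term of the series through $G$ gives
$$\mu_s\{\tau>m\}\le Z_s(y)^{-1}+C\sum_{\varphi\in\mathcal E,\ \text{order}>m}a_\varphi^s.$$
By (4), the last sum tends to $0$ as $m\to\infty$, uniformly for $s\in[\delta,\delta+1]$. For each $m$, the finite set $g^{-1}(P)\supset P$ has a neighbourhood on which $\tau>m$. Hence $\mu(g^{-1}(P))=0$, and (2) gives $\mu(\Lambda\setminus X)=0$.

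For $z\in X$ we have $\mu\{z\}\le L_n(z)^\delta$, which tends to $0$ along good times. So $\mu$ is non-atomic and $\delta$-conformal.

### Step 5: $h\ge\delta$ when $\delta>\theta$

Put $b=(\delta-\theta)/2$. By (4),
$$\mu(E(r))\lesssim\sum_{\varphi\in\mathcal E,\ a_\varphi\lesssim r}a_\varphi^\delta\lesssim r^b.$$
For $\varepsilon>0$, it follows that
$$\sum_{\varphi\in\mathcal B}\mu\bigl(\varphi(B_i\cap E(a_\varphi^\varepsilon))\bigr)\lesssim\sum_{\varphi\in\mathcal B}a_\varphi^{\delta+\varepsilon b}<\infty.$$
By Borel–Cantelli, for $\mu$-almost every $z$, all large consecutive good times $n<n'$ satisfy $L_{n'}(z)\gtrsim L_n(z)^{1+\varepsilon}$.

At good times, Koebe's theorem gives $\mu(B(z,cL_n(z)))\lesssim L_n(z)^\delta$ for a fixed $c>0$. For small $r$, take the last good time with $cL_n(z)\ge r$. We obtain $\mu(B(z,r))\lesssim r^{\delta/(1+\varepsilon)}$. The mass distribution principle gives $h\ge\delta$.

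Steps 1, 3 and 5 give $\delta=\dim_B\Lambda=\max\{h,\theta\}$. Together with Step 4 and Theorem C(1), this proves parts 1–3.

### Step 6: the setting of [HLL]

Let $P$ be the set of parabolic periodic points in $\Lambda$. The hypotheses of [HLL, §2] give (A) and the following.

- The set $P$ is finite, and $\Lambda\cap\mathrm{Sing}_F=\emptyset$.
- The postcritical set of $F^{-1}$ meets $\Lambda$ only in $P$.
- Each $y\in\Lambda\setminus P$ has a neighbourhood $U$ such that $g^n$ extends to a left inverse of $F^n$ on $U$, such that $\bigcup_nF^n(U)$ omits three points, and such that $\Lambda_+(\zeta)\subset\Lambda$ for all $\zeta\in U$.

Condition (B) follows from the first item. On a small disc $U$, all branches are defined by the second item. The left inverse makes them univalent and shows that they map $U\setminus\Lambda$ outside $\Lambda$. They form a normal family. Limits of branches of increasing order take values in $\Lambda$, so they are constant. Thus (GF) holds on a smaller disc.

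All Puiseux exponents are positive integers, and $\gamma=1$ occurs. So $\theta=\max p/(p+1)$.

Now let $0<\delta_{\rm crit}(x)<\infty$, and let $\mathcal O$ be the union of small (GF) discs. By Koebe's theorem, $Z_s$ is locally bounded on $\mathcal O$ for $s>\delta$, and infinite on $\mathcal O$ for $s<\delta$.

Near each $\omega\in P$, one branch of $F$ follows the cycle. There is at least one other branch. For small $\rho'$, the other branches map $B(P,\rho')$ into a compact subset of $\mathcal O$. Choose $n$ such that $F^m(x)\subset\mathcal O\cup B(P,\rho')$ for all $m\ge n$.

Only branches $f$ of $F^n$ with $f'(x)\ne0$ contribute to the tail of $Z_s(x)$. Such a branch exists because $\delta_{\rm crit}(x)>0$. Each has $f(x)\notin P$ because $\delta_{\rm crit}(x)<\infty$. Starting from $f(x)$, apply the cycle branches for as long as the point stays in $B(P,\rho')$. There are two cases.

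- The process stops at a point of $\mathcal O$. Then the contribution of $f$ converges for $s>\delta$ and diverges for $s<\delta$.
- The process converges to a parabolic cycle, with derivative $\asymp j^{-1-1/p}$ after $j$ steps. For $s>\delta\ge\theta$, the contribution is $\lesssim\sum_jj^{-s(1+1/p)}<\infty$. Since $F$ has finitely many critical points, some exit into $\mathcal O$ has nonzero derivative. So the contribution diverges for $s<\delta$.

Therefore $\delta_{\rm crit}(x)=\delta$. ∎

## 6. Proof of Theorem B

**Irreducibility.** The polynomial has no factor depending on $z$ alone. Its discriminant in $w$ is $v^2+4\kappa z^4(1+z)$, where $v=1-(z^2+z^3)/20$. If this were a square $S^2$, then
$$(S-v)(S+v)=4\kappa z^4(1+z).$$
Both factors have degree at most $3$, and they cannot both vanish at $0$. This is impossible.

**The hypotheses of [HLL].** Let $W=\{0<|z|<2,\ |\arg z|<\pi/4\}$. On $\overline W$ we have $|z/(1+z)|<0.72$ and $|z^2/20|\le1/5$. So for small $\kappa$ there are two holomorphic branches near $\overline W$:
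$$T(z)=\frac z{1+z}+O(\kappa z^4),\qquad f(z)=1-\frac{z^2}{20}+O(\kappa z^4).$$
In the coordinate $u=1/z$, the map $T$ is $u\mapsto u+1+O(\kappa u^{-2})$, with derivative $1+O(\kappa u^{-3})$. Hence
$$T(W)\subset W,\qquad T(\overline W)\subset B(0,\tfrac34),\qquad f(\overline W)\subset B(1,\tfrac14)\subset W,$$
and $T^k\to0$ uniformly on $\overline W$.

Both maps are injective on $\overline W$. For $T$ this holds because it is close to a Möbius map. For $f$ it holds because $\overline W$ is convex and $\mathrm{Re}f'<0$ away from $0$. Also $|f'|\le1/4$, and $|T'|<1$ away from $0$.

A long composition contains either many copies of $f$ or a long run of $T$. So its image has small diameter. Thus the attractor $\Lambda$ of $\{T,f\}$ is a Cantor set, and $\Lambda=\Lambda_+(x)$ for every $x\in\overline W$. It lies in $[0,1]$ and contains $0$ and $1$.

The only parabolic point is $0$. It has one petal, and $\overline W$ is a pinched neighbourhood attracted to it. The open set $W$ is forward invariant and contains no branch point, so it misses the postcritical set of $F^{-1}$. Therefore $F$ is relatively hyperbolic on $\Lambda$, the set $\Lambda$ is minimal, and $\theta=1/2$.

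**The dimension.** Put $\Lambda'=f(\Lambda)\subset I=[0.94,1]$. Then
$$\Lambda=\{0\}\cup\bigcup_{k\ge0}T^k(\Lambda'),\qquad\Lambda'=\{1\}\cup\bigcup_{k\ge0}fT^k(\Lambda').$$
For $\kappa=0$ and $z\in I$,
$$|(fT^k)'(z)|=\frac z{10(1+kz)^3}\le\frac1{10\cdot0.94^2\,(1+k)^3}.$$
The estimates in the coordinate $u$ show that the perturbation changes this derivative by a factor $1+O(\kappa)$, uniformly in $k$. So for small $\kappa$,
$$\sup_I|(fT^k)'|\le b_k:=\frac1{8(1+k)^3}.$$

Now $\sum b_k^{1/2}=\zeta(3/2)/\sqrt8<0.93$. Hence $\sum b_k^s<1$ for some $s<1/2$. Apart from a countable set, $\Lambda'$ is covered by the images of $I$ under $m$-fold compositions of the maps $fT^k$. Letting $m\to\infty$ gives $h\le s<1/2$. Theorem A gives the remaining claims. ∎

## 7. Proof of Theorem D

### A common model

Let $Q$ be a rational map of degree $d+1$, and let $\eta$ be a Möbius or anti-Möbius involution. Let $D$ be a Jordan domain with $\eta(D)=\hat{\mathbb C}\setminus\overline D$. Assume that $Q$ is injective on $\overline D$, and that its critical points on $\partial D$ are simple and fixed by $\eta$. Denote the set of these critical points by $\mathcal C$.

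Let $F(z)$ be the fibre of $Q$ through $\eta(z)$, with one copy of $\eta(z)$ removed. Put $S=\hat{\mathbb C}\setminus D$ and $O=\operatorname{int}S$. Injectivity gives $F(O)\subset O$ and $F(S)\subset O\cup\mathcal C$. On $S$, the correspondence has the single-valued inverse
$$g=\eta\circ(Q|_{\overline D})^{-1}\circ Q.$$

Let $\mathcal K=\bigcap_nF^n(S)$ be the set of points at which all iterates of $g$ are defined, and let $\Lambda=\partial\mathcal K$. Then $\mathcal C\subset\Lambda$. We assume:

**(M)** There are an (anti)rational map $R$ of degree at least two, a simply connected completely invariant Fatou component $\mathcal A$ of $R$, and a homeomorphism $\Phi:\mathcal K\to\hat{\mathbb C}\setminus\mathcal A$ conjugating $g$ to $R$.

Let $V$ be the finite set of $z\in S$ with $\#F(z)<d$.

**Proposition 5.** *Suppose no critical point of $Q$ in $\Lambda\setminus\mathcal C$ is recurrent under $g$. Then $\Lambda$ is connected, and (A), (B) and (NR) hold.*

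*Suppose in addition that $u\in\Lambda$ lies on no $g$-orbit starting in $V$, that $g^m(u)\in\mathcal C$ for some $m\ge0$, and that $g^j(u)\notin V$ for $1\le j\le m$. Then $h>1$.*

*Proof.* By invariance of domain, $\Phi(\Lambda)=\partial\mathcal A=J(R)$, which is connected. Standard properties of Julia sets give (A) and (NR)(3). Condition (NR)(1) is the hypothesis.

An infinite orbit outside $\Lambda$ lies in $\operatorname{int}\mathcal K$, so it corresponds to an orbit in the Fatou set of $R$. By Sullivan's theorem and the classification of Fatou components, such an orbit can accumulate on $J(R)$ only at a parabolic cycle. Let $P$ consist of $\mathcal C$ and the $\Phi$-preimages of the cycles that arise in this way. Then (NR)(2) holds.

We check (B). Let $\omega\in P\setminus\mathcal C$. An even iterate of $g$ fixes $\omega$ and is holomorphic near it. Transporting an invariant path from a petal of $R$ gives an invariant path converging to $\omega$. By the snail lemma [Mi, Lemma 16.2], the multiplier is $1$ or has modulus less than $1$. The latter would put $\omega$ in $\operatorname{int}\mathcal K$. So $\omega$ is parabolic.

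Let $\omega\in\mathcal C$. The germ of $\Gamma$ at $(\omega,\omega)$ is the graph of $T=\iota\circ\eta$, where $\iota$ is the local deck involution of $Q$. Since $\iota'(\omega)=-1$, we have $(T^2)'(\omega)=1$. This proves (B).

Moreover $\iota T\iota=T^{-1}$. So rotation by $\pi$ exchanges the attracting and repelling directions of $T^2$. Hence $p=p(\omega)$ is odd.

Now take $\omega=g^m(u)$. Call $z\in\Lambda$ *odd* if the limiting directions of $\Lambda$ at $z$ lie in one coset of the group of $p$-th roots of unity. By Lemma 1, $\omega$ is odd.

If $z\notin V$ is odd, then so is each $w\in F(z)$. Indeed, near $w$ the set $\Lambda$ is the image of $\Lambda$ near $z$ under a single (anti)holomorphic branch. That branch acts on directions by $v\mapsto cv^{\pm k}$ for an integer $k$.

So $u$ is odd, and so is every point of its dense forward orbit. An odd point has no pair of opposite limiting directions. Hence no open subset of $\Lambda$ is an analytic arc, and Theorem C(3) gives $h>1$. ∎

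In this setting, Theorem C gives the claims about $\mathcal H^h$, uniqueness and $h<2$. If the critical orbits in $\Lambda$ are finite, then Lemma 3(c) and Theorem A give $h=\dim_B\Lambda=\delta$, because $h\ge1>\theta$. It remains to place the two families in the model.

### LLMM correspondences

Take $Q=f$, $D=\mathbb D$ and $\eta(z)=1/\bar z$. Critical points of $f$ on $\partial\mathbb D$ are simple, because $f$ is injective on $\mathbb D$. By [HLL, Lemma 3.1], $\mathcal K$ is their set $K_+$. Their Definition 3.2(2), composed with $f\circ\eta$, gives (M).

For $f\in\mathcal M$ there is no critical point of $f$ in $\Lambda\setminus\mathcal C$, so $V\cap\Lambda=\emptyset$. Any point of $\mathcal C$ then serves as $u$ in Proposition 5.

### Bullett–Penrose correspondences

In the coordinate of [BL, §3], $F_a^{-1}$ is the correspondence $F$ above with
$$Q(Z)=Z^3-3Z,\qquad\eta(Z)=\frac{(a+1)Z-2a}{2Z-(a+1)}.$$
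Let $(\Delta_{Cov},\Delta_J)$ be the Klein combination pair used there to define the limit sets, and put $D=\eta(\Delta_J)$. Then $\overline D\subset\Delta_{Cov}\cup\{1\}$, a set on which $Q$ is injective. So $\mathcal C=\{1\}$ and $\mathcal K=\Lambda_{a,-}$. The involution $\eta$ conjugates $(F,\Lambda_{a,-})$ to $(F_a,\Lambda_{a,+})$.

The Main Theorem of [BL] states that, for $a$ in the connectedness locus, $g$ on $\Lambda_{a,-}$ is hybrid equivalent to some map $z+1/z+A$ on its filled Julia set. This gives (M).

Here $F(z)$ is a single point only if $\eta(z)\in\{2,-2,\infty\}$, and the last two points are not in $\overline D$. So $V\subset\{\eta(2)\}$, where $\eta(2)=2/(3-a)$. Also $F(1)=\{1,-2\}$.

Let $a\ne4$. Then $1,-2\notin V$, so $F(-2)$ consists of two distinct points $u_1,u_2$, neither equal to $1$ or $-2$. After passing through $u_i$, a $g$-orbit continues $-2,1,1,\dots$. So the orbit of $\eta(2)$ misses at least one $u_i$. Proposition 5, applied to that point, gives $h>1$.

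Let $a=4$. Then $\eta([-2,1])=[1,2]$, and $F([-2,1])=[-2,1]$. The orbit of $1$ is dense in the connected set $\Lambda$, which contains $1$ and $-2$. Hence $\Lambda=[-2,1]$. ∎
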